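# Direct images of isocrystals: slices and the liftable case

Claude

*Autonomous unpublished manuscript*

**Contents**

0. Introduction
1. Flat base change for proper morphisms
2. Generalities on tubes
3. Direct images of isocrystals
   - 3.1. Definitions
   - 3.2. Coherence and base change
   - 3.3. Overconvergence

**Résumé.** On propose une démonstration courte du cas relevable de la conjecture de Berthelot, avec coefficients et changement de base. Elle repose sur une remarque : près de chaque point de son tube, tout cadre peut être remplacé par un cadre sur lequel la famille se relève.

**Abstract.** We give a short proof of the liftable case of Berthelot's conjecture, with coefficients and base change. It rests on one remark: near each point of its tube, any frame can be replaced by a frame over which the family lifts.

*Keywords:* rigid cohomology, overconvergent isocrystals, direct images, base change, adic spaces.

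## 0. Introduction

We work over a complete discrete valuation ring $\mathcal V$ of mixed characteristic, with residue field $k$ and fraction field $K$.

Let $f:X\to S$ be a proper smooth morphism of $k$-schemes which lifts over a frame $(S,T,\mathcal T)$. The main theorem of Etesse's paper [Et, (3.4.4)] says that the rigid direct images by $f$ of an overconvergent isocrystal are overconvergent isocrystals and commute with base change. We reprove all of it [Theorem (3.3.1), Corollary (3.3.2)].

Base change is the delicate part. A morphism $(S',T')\to(S,T)$ need not extend to a given frame $\mathcal T'$ of $(S',T')$. The lifting of $f$ then cannot be pulled back, and Kiehl's finiteness theorem does not directly apply over $\mathcal T'$. We deal with this by cutting out of $\mathcal T\times\mathcal T'$ a *slice* which is étale over $\mathcal T'$ [Proposition (2.3)]. Locally the slice has the same tube as $\mathcal T'$, and it does map to $\mathcal T$.

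Coherence over every frame, and base change along smooth morphisms of frames [Proposition (3.2.2)], then reduce to flat base change for a proper morphism of rigid spaces. We prove the latter in §1 with the open mapping theorem. The rest is formal: one identity, (3.3.1.1), gives both the cocycle condition and the horizontality of base change.

For constant coefficients the liftable case is due to Berthelot [B 1, Théorème 5]. Tsuzuki [Tsu, §4.1] treats general coefficients. He first develops a general base change theorem for rigid cohomology, conditional on the coherence of both sides, and a criterion for overconvergence of the Gauss–Manin connection. Etesse uses base change for formal schemes, flattening and cofinal systems of strict neighbourhoods, and then treats three geometric situations in six steps. The proof below needs none of these intermediate results and treats the three situations at once. Its substantial inputs are Kiehl's theorem and the foundational results which make rigid cohomology well defined, on which the earlier proofs also rely. Without a lifting, the conjecture is treated by Ertl and Vezzani [E-V] for constant coefficients, using motives, and by Qin [Q], using the arithmetic de Rham stack. See [La] for its various formulations.

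The individual tools have known sources, and our contribution is the shortcut obtained by combining them. The method of §1 goes back to Grothendieck and Mumford [Mu, §5]; non-archimedean versions are in [D] and [He, §3]. The equations of the slice are the coordinates in Berthelot's strong fibration theorem, and (2.3) is a variant of Le Stum's local section theorem [LS 2, Theorem 2.10]. Computing on a product, as in 3.2, is Grothendieck's linearization (cf. [LS 3]). The Taylor isomorphism is constructed in Berthelot's way, as in [Tsu] and [Et]. The adic description of tubes is taken from [L-P].

**Notation.** Schemes over $k$ and formal schemes over $\mathcal V$ are separated and of finite type. Rigid spaces are viewed as adic spaces [Hu].

A *pair* $(S,T)$ is an open immersion $S\subset T$ of $k$-schemes. A *frame* $(S,T,\mathcal T)$, often written $\mathcal T$, is a pair together with a closed immersion of $T$ into a formal scheme $\mathcal T$. A morphism of frames with source $(S,T,\mathcal T)$ is *smooth* (resp. *étale*) if the morphism of formal schemes is so near $S$. The same terms apply to a morphism from a frame to a formal scheme. Fibre products of frames are taken componentwise, unless the pair is specified.

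## 1. Flat base change for proper morphisms

We use Kiehl's theorem [Ki]: *the higher direct images of a coherent module by a proper morphism of rigid spaces are coherent.*

**Theorem (1.1).** *Let $h:W\to V$ be a proper morphism of rigid spaces. Let $F^\bullet$ be either a bounded complex of coherent $\mathcal O_W$-modules or, when $h$ is smooth, the relative de Rham complex of a coherent module with integrable connection.*

1. *The $\mathcal O_V$-modules $R^ih_*F^\bullet$ are coherent.*
2. *Let $u:V'\to V$ be flat, and let $h':W'\to V'$ and $F'^\bullet$ be obtained by base change. Then $u^*R^ih_*F^\bullet\to R^ih'_*F'^\bullet$ is an isomorphism.*

*Proof.* Assertion (1) follows from Kiehl's theorem and the $\mathcal O_V$-linear spectral sequence $R^bh_*F^a\Rightarrow R^{a+b}h_*F^\bullet$.

For (2), we may assume that $V$ and $V'$ are affinoid, with algebras $A$ and $A'$. Let $C$ be the total alternating Čech complex of $F^\bullet$ for a finite affinoid covering of $W$. Let $C'$ be that of $F'^\bullet$ for the induced covering. These are bounded complexes of Banach modules with continuous differentials. By (1) and Tate's acyclicity theorem, their cohomology modules are finite and define the direct images. So we must show that $C\otimes_AA'\to C'$ is a quasi-isomorphism.

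As $A$ is noetherian, there is a quasi-isomorphism $P\to C$, where $P$ is a bounded above complex of finite free $A$-modules. Its cone $Q$ is an exact complex of Banach spaces. Since $A'$ is flat over $A$, it suffices to show that the cone $Q'$ of $P\otimes_AA'\to C'$ is exact.

Write $A'$ as a quotient of $A\langle t\rangle$, with $t=(t_1,\dots,t_n)$. For a Banach space $N$, let $N\langle t\rangle$ be the space of series $\sum z_\nu t^\nu$ with $z_\nu\to0$ in $N$. This functor preserves exact complexes. Indeed, by the open mapping theorem, every cocycle $z$ of a given degree has a primitive of norm at most $c\|z\|$, with $c$ independent of $z$. In particular $Q\langle t\rangle$ is exact.

Each term of $Q$ is a finite sum of modules $M$, each finite over some Tate algebra $A\langle s\rangle$. Let $L\to M$ be a resolution by finite free $A\langle s\rangle$-modules. The maps
$$A\langle t\rangle\to A\langle s,t\rangle,\qquad A\langle s\rangle\to A'\langle s\rangle$$
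are flat, as one sees on the completed local rings at maximal ideals, where $\langle s\rangle$ can be replaced by $[s]$. So $L\langle t\rangle$ is an $A\langle t\rangle$-flat resolution of $M\langle t\rangle$, and
$$L\langle t\rangle\otimes_{A\langle t\rangle}A'=L\otimes_{A\langle s\rangle}A'\langle s\rangle$$
is a resolution of $M\otimes_{A\langle s\rangle}A'\langle s\rangle$, the corresponding summand of $Q'$.

Hence $Q'=Q\langle t\rangle\otimes_{A\langle t\rangle}A'$, and the terms of $Q\langle t\rangle$ have no higher Tor with $A'$. Since $Q\langle t\rangle$ is exact and bounded above, $Q'$ is exact. $\square$

## 2. Generalities on tubes

**2.1.** Let $(S,T,\mathcal P)$ be a frame. Each $x\in\mathcal P_K$ has a unique generization $[x]$ of rank one. The *tube* of the frame is the set
$$\mathcal P^\dagger=\{x\in\mathcal P_K:\ \mathrm{sp}([x])\in S\},$$
with the restriction of $\mathcal O_{\mathcal P_K}$ as its sheaf of rings. It is functorial and stable under generization.

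The tube is the closed complement of $]T\setminus S[$ in the open subset $]T[$ of $\mathcal P_K$, and the strict neighbourhoods are cofinal among its neighbourhoods. Thus Berthelot's functor $j^\dagger$ is $\iota_*\iota^{-1}$, where $\iota:\mathcal P^\dagger\to\,]T[$ is the inclusion (cf. [L-P, §1]). As $\iota_*$ is exact, we may regard $j^\dagger\mathcal O$-modules as modules on the tube, and compute their inverse and higher direct images there.

We use the following foundational results.

**(2.1.1)** A smooth morphism of frames induces a morphism of generic fibres which is smooth near the tube. A coherent module with integrable connection on a tube extends to a neighbourhood of it [B 2, 2.1 and 2.2].

**(2.1.2)** An étale morphism of frames which is the identity on pairs induces an isomorphism between neighbourhoods of the tubes, and so between the tubes [B 2, (1.3.5)], [LS 1, 3.4.12].

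**Lemma (2.2).** *Let $h:W\to V$ be a quasi-compact and quasi-separated morphism of rigid spaces. Let $Z\subset V$ be locally closed and stable under generization. For a bounded complex $G$ of abelian sheaves on $W$, we have*
$$(R^ih_*G)|_Z\ \xrightarrow{\sim}\ R^ih_*(G|_{h^{-1}(Z)}).$$

*Proof.* We may take $V$ affinoid and $Z$ closed, so that all the spaces are spectral. Let $N$ be the set of generizations of a point $x\in Z$. It is the intersection of the quasi-compact open neighbourhoods of $x$, whether these are taken in $V$ or in $Z$. On a spectral space, cohomology turns filtered intersections of quasi-compact opens into direct limits [SGA 4, VI, 8.7]. So both stalks at $x$ equal $H^i(h^{-1}(N),G)$. $\square$

**Proposition (2.3).** *Let $(S,T,\mathcal T)$ and $(S',T',\mathcal P)$ be frames over a formal scheme $\mathcal W$, the first being smooth. Let $\varphi:(S',T')\to(S,T)$ be a $\mathcal W$-morphism. Then $\mathcal P^\dagger$ is covered by open subsets $U$ for which there is a morphism of frames $e:\mathcal Z\to\mathcal P$ with the following properties.*

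*(a) The morphism of pairs $\varphi\circ e$ extends to a $\mathcal W$-morphism of frames $\mathcal Z\to\mathcal T$.*

*(b) For every morphism of frames $\mathcal Q\to\mathcal P$, the map $(\mathcal Q\times_{\mathcal P}\mathcal Z)^\dagger\to\mathcal Q^\dagger$ is an isomorphism above $U$, induced by an isomorphism between open subsets of the generic fibres.*

*Proof.* The statement is Zariski local on $\mathcal P$. So assume that $\mathcal P$ is affine and that $\varphi(T')$ lies in an affine open $\mathcal T_1\subset\mathcal T$. The graph of $\varphi$ embeds $T'$ in the affine formal scheme $\mathcal R=\mathcal T_1\times_{\mathcal W}\mathcal P$. Let $J$ be its ideal.

Let $s\in S'$. The projection $\mathcal R\to\mathcal P$ is smooth near $s$, and its fibre over $s$ meets $T'$ in the scheme $\operatorname{Spec}k(s)$. So $J$ generates the maximal ideal of this rational point of the fibre. We can therefore choose $t_1,\dots,t_d\in J$ whose differentials form a basis of $\Omega^1_{\mathcal R/\mathcal P}$ at $s$. The closed formal subscheme $t_1=\dots=t_d=0$ contains $T'$ and maps to $\mathcal T$. By the Jacobian criterion it is étale over $\mathcal P$ near $s$.

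This gives a finite covering of $S'$ by opens $S_\alpha=T'\cap D(a_\alpha)$, with $a_\alpha\in\mathcal O(\mathcal P)$, and frames $(S_\alpha,T',\mathcal Z_\alpha)$ which are étale over $\mathcal P$ and satisfy (a). Put
$$U_\alpha=\{x\in\mathcal P^\dagger:\ |a_\beta(x)|\le|a_\alpha(x)|\neq0\ \text{ for all }\beta\}.$$
For each $x\in\mathcal P^\dagger$ there is a $\beta$ with $|a_\beta([x])|=1$. Hence the open sets $U_\alpha$ cover $\mathcal P^\dagger$. For the same reason $|a_\alpha([x])|=1$ when $x\in U_\alpha$, so $U_\alpha$ lies in the tube of $(S_\alpha,T',\mathcal P)$. Property (b) for $U_\alpha$ now follows from (2.1.2), applied to the base change to $\mathcal Q$ of $(S_\alpha,T',\mathcal Z_\alpha)\to(S_\alpha,T',\mathcal P)$. $\square$

## 3. Direct images of isocrystals

### 3.1. Definitions

Let $h:(X,Y,\mathcal Q)\to(S,T,\mathcal P)$ be a smooth morphism of frames over $\mathcal W$, inducing $\bar f$ on pairs. Let $E\in\mathrm{Isoc}^\dagger((X,Y)/\mathcal W)$, with realization $E_{\mathcal Q}$ on $\mathcal Q^\dagger$. Berthelot's direct image $R^i\bar f_{\mathrm{rig}*}((X,Y)/\mathcal P;E)$ is the module
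$$H^i(\mathcal Q/\mathcal P)=R^ih_*\bigl(E_{\mathcal Q}\otimes\Omega^\bullet_{\mathcal Q_K/\mathcal P_K}|_{\mathcal Q^\dagger}\bigr)$$
on $\mathcal P^\dagger$. Suppose given a commutative square $\mathcal Q'\to\mathcal Q$ over $u:\mathcal P'\to\mathcal P$, with $\mathcal Q'$ smooth over $\mathcal P'$. Pulling back forms gives a map $u^*H^i(\mathcal Q/\mathcal P)\to H^i(\mathcal Q'/\mathcal P')$, and these maps are compatible with composition.

Two standard facts underlie the definitions.

**(3.1.1)** If $\mathcal Q'$ and $\mathcal Q$ are smooth over $\mathcal P$, and $v:\mathcal Q'\to\mathcal Q$ is a $\mathcal P$-morphism which is the identity on pairs, then $H^i(\mathcal Q/\mathcal P)\xrightarrow{\sim}H^i(\mathcal Q'/\mathcal P)$ [LS 1, 6.5 and 7.4], [C-T, §10].

The case of smooth $v$ implies the general one. Indeed, embed the pair diagonally in $\mathcal Q'\times_{\mathcal P}\mathcal Q$. Both projections are smooth, and the graph of $v$ is a section of the first. These two projections also identify the direct images computed with any two frames, compatibly with the pull-back maps.

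**(3.1.2)** Let $(S,T,\mathcal P)$ be smooth over $\mathcal W$, and let $\mathcal P^n$ be its $n$-th power over $\mathcal W$, with $(S,T)$ embedded diagonally. Realization identifies $\mathrm{Isoc}^\dagger((S,T)/\mathcal W)$ with the category of coherent modules $N$ on $\mathcal P^\dagger$ equipped with a *Taylor isomorphism*. This is an isomorphism $\varepsilon:p_2^*N\to p_1^*N$ on $(\mathcal P^2)^\dagger$ which is the identity on the diagonal and satisfies the cocycle condition on $(\mathcal P^3)^\dagger$. Inverse image along a morphism $u$ of such frames, possibly over different bases, is given by $(u^*N,(u\times u)^*\varepsilon)$ [B 2, (2.2.5), (2.3.2)], [LS 1, 7.2].

### 3.2. Coherence and base change

**(3.2.1)** From now on we fix a diagram
$$\begin{array}{ccccccc}
X&\hookrightarrow&Y&\hookrightarrow&\mathcal Y\\
\downarrow{\scriptstyle f}&&\downarrow{\scriptstyle\bar f}&&\downarrow{\scriptstyle\bar h}\\
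S&\hookrightarrow&T&\hookrightarrow&\mathcal T&\xrightarrow{\ \rho\ }&\mathcal W
\end{array}$$
which is a morphism of frames over $\mathcal W$ with both squares cartesian. We assume that $\bar h$ is proper, that $\bar h$ is smooth near $X$, and that $\rho$ is smooth near $S$. We also fix $i\ge0$ and $E\in\mathrm{Isoc}^\dagger((X,Y)/\mathcal W)$.

Let $\mathcal C$ be the category of frames $(S',T',\mathcal P)$ over $\mathcal W$ equipped with a $\mathcal W$-morphism of *pairs* $(S',T')\to(S,T)$. For such a frame put
$$X'=X\times_SS',\qquad Y'=Y\times_TT',\qquad \mathcal Y_{\mathcal P}=(X',Y',\mathcal Y\times_{\mathcal W}\mathcal P).$$
The frame $\mathcal Y_{\mathcal P}$ is smooth over $\mathcal P$. Writing $E'$ for the inverse image of $E$ on $(X',Y')$, we thus have
$$H(\mathcal P):=H^i(\mathcal Y_{\mathcal P}/\mathcal P)=R^i\bar f'_{\mathrm{rig}*}((X',Y')/\mathcal P;E').$$
For $u:\mathcal P'\to\mathcal P$ in $\mathcal C$ we have $\mathcal Y_{\mathcal P'}=\mathcal Y_{\mathcal P}\times_{\mathcal P}\mathcal P'$. This gives maps
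$$c_u:u^*H(\mathcal P)\to H(\mathcal P'),\qquad c_{\mathrm{id}}=\mathrm{id},\qquad c_{uv}=c_v\circ v^*c_u.$$

**Proposition (3.2.2).** *For every $\mathcal P\in\mathcal C$, the module $H(\mathcal P)$ is coherent. For every smooth $u:\mathcal P'\to\mathcal P$ in $\mathcal C$, the map $c_u$ is an isomorphism.*

*Proof.* Both assertions are local on $\mathcal P^\dagger$. Take $U$ and $\mathcal Z$ as in (2.3), and apply (b) to
$$\mathcal Q=\mathcal P,\quad\mathcal Y_{\mathcal P},\quad\mathcal P',\quad\mathcal Y_{\mathcal P'}.$$
Above $U$, base change to $\mathcal Z$ alters neither these four tubes, nor the maps between them, nor the de Rham complexes. So we may replace $\mathcal P$ by $\mathcal Z$, and $\mathcal P'$ by $\mathcal P'\times_{\mathcal P}\mathcal Z$. By (a), *we may assume that there is a morphism $g:\mathcal P\to\mathcal T$ in $\mathcal C$.*

By (2.1.1), there is an open neighbourhood $W_0$ of $\mathcal Y^\dagger$ on which $\bar h_K$ is smooth and $E_{\mathcal Y}$ extends to a coherent module $F$ with integrable connection. The morphism $\bar h_K$ is proper [Lü, Theorem 3.1], hence closed [Hu, §1.3]. Also $\bar h_K^{-1}(\mathcal T^\dagger)=\mathcal Y^\dagger$, since $\bar h^{-1}(S)=X$. Therefore
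$$V=\mathcal T_K\setminus\bar h_K(\mathcal Y_K\setminus W_0)$$
is an open neighbourhood of $\mathcal T^\dagger$. Its inverse image $W$ lies in $W_0$ and is proper and smooth over $V$.

Let $h_g:W_g\to V_g$ be the base change of $W\to V$ to $V_g=g_K^{-1}(V)$. Let $F_g^\bullet$ be the relative de Rham complex of the inverse image of $F$. The frame $\mathcal Y\times_{\mathcal T}\mathcal P$ is smooth over $\mathcal P$ and has tube $h_g^{-1}(\mathcal P^\dagger)$. Its natural morphism to $\mathcal Y_{\mathcal P}$ is the identity on pairs. So (3.1.1) and (2.2) give
$$H(\mathcal P)\ \xrightarrow{\sim}\ H^i(\mathcal Y\times_{\mathcal T}\mathcal P/\mathcal P)\ \xleftarrow{\sim}\ (R^ih_{g*}F_g^\bullet)|_{\mathcal P^\dagger}.$$
The last module is coherent by (1.1)(1).

Both arrows are pull-back maps, so they are functorial in $(\mathcal P,g)$. Applied also to $(\mathcal P',gu)$, they identify $c_u$ with the restriction to $\mathcal P'^\dagger$ of the base change map for $h_g$ along $V_{gu}\to V_g$. This last morphism is smooth near $\mathcal P'^\dagger$ by (2.1.1), so (1.1)(2) applies. $\square$

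### 3.3. Overconvergence

**Theorem (3.3.1).** *Assume (3.2.1).*

*(i) The direct image defines a functor*
$$R^i\bar f_{\mathrm{rig}*}((X,Y)/\mathcal T;-):\ \mathrm{Isoc}^\dagger((X,Y)/\mathcal W)\to\mathrm{Isoc}^\dagger((S,T)/\mathcal W).$$

*(ii) Let $\theta:\mathcal W'\to\mathcal W$ be smooth, let $(S',T',\mathcal T')$ be a frame smooth over $\mathcal W'$, and let $\varphi:(S',T')\to(S,T)$ be a morphism over $\theta$. Then $R^i\bar f'_{\mathrm{rig}*}((X',Y')/\mathcal T';E')$ defines an object of $\mathrm{Isoc}^\dagger((S',T')/\mathcal W')$. In this category there is a canonical isomorphism*
$$\varphi^*R^i\bar f_{\mathrm{rig}*}((X,Y)/\mathcal T;E)\ \xrightarrow{\sim}\ R^i\bar f'_{\mathrm{rig}*}((X',Y')/\mathcal T';E').$$

*(iii) If $\varphi$ extends to a morphism $g:\mathcal T'\to\mathcal T$ over $\theta$, flat or not, the realization of this isomorphism on $\mathcal T'$ is the usual base change map $c_g$.*

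*Proof.* **For (i).** Let $\mathcal B$ be $\mathcal W$ or $\mathcal W'$, and let $\mathcal P\in\mathcal C$ be smooth over $\mathcal B$. Its powers $\mathcal P^n$ over $\mathcal B$ belong to $\mathcal C$, and their projections to $\mathcal P$ are smooth. By (3.2.2), $H(\mathcal P)$ is coherent and we have an isomorphism
$$\varepsilon=c_{p_1}^{-1}\circ c_{p_2}:\ p_2^*H(\mathcal P)\xrightarrow{\sim}p_1^*H(\mathcal P).$$
For any morphism $v=(v_1,v_2):\mathcal Q\to\mathcal P^2$ in $\mathcal C$,
$$c_{v_1}\circ v^*\varepsilon=c_v\circ v^*(c_{p_1}\circ\varepsilon)=c_v\circ v^*c_{p_2}=c_{v_2}.\tag{3.3.1.1}$$

When $v$ is the diagonal, this says that $v^*\varepsilon=\mathrm{id}$. For the projections $r_1,r_2,r_3$ of $\mathcal P^3$, it says that $(r_a,r_b)^*\varepsilon=c_{r_a}^{-1}c_{r_b}$, which gives the cocycle condition. By (3.1.2), $(H(\mathcal P),\varepsilon)$ is an overconvergent isocrystal $M(\mathcal P/\mathcal B)$, functorial in $E$. The case of $\mathcal T/\mathcal W$ is (i), and that of $\mathcal T'/\mathcal W'$ is the first assertion of (ii).

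**For (ii).** Let $u:\mathcal P'/\mathcal B'\to\mathcal P/\mathcal B$ be a morphism between two such frames. Denote by $p'_1,p'_2,\varepsilon'$ the data attached to $\mathcal P'/\mathcal B'$. Then
$$p_1'^*c_u\circ(u\times u)^*\varepsilon=\varepsilon'\circ p_2'^*c_u,$$
because composing with the isomorphism $c_{p'_1}$ turns this equality into (3.3.1.1) for $v=u\times u$. So $c_u$ is a morphism of isocrystals.

Now consider the frame $\mathcal R=(S',T',\mathcal T\times_{\mathcal W}\mathcal T')$, with $T'$ embedded by the graph of $\varphi$. It is smooth over $\mathcal W'$, and its projections $p:\mathcal R\to\mathcal T$ and $q:\mathcal R\to\mathcal T'$ are smooth. On pairs, $p$ is $\varphi$ and $q$ is the identity. By (3.2.2) we obtain isomorphisms of isocrystals
$$\varphi^*M(\mathcal T/\mathcal W)\ \xrightarrow{\ c_p\ }\ M(\mathcal R/\mathcal W')\ \xleftarrow{\ c_q\ }\ M(\mathcal T'/\mathcal W').$$

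**For (iii).** Let $\sigma=(g,\mathrm{id}):\mathcal T'\to\mathcal R$. The realization in question is $\sigma^*(c_q^{-1}c_p)$. It equals $c_g$, since $c_\sigma\circ\sigma^*c_q=\mathrm{id}$ and $c_\sigma\circ\sigma^*c_p=c_g$. $\square$

**Corollary (3.3.2).** *Keep the hypotheses of (3.3.1), and let $\varphi':X'\to X$ be the projection.*

*(a) If $\rho$ is proper, then $R^if_{\mathrm{rig}*}(X/\mathcal T;-)$ is a functor $\mathrm{Isoc}^\dagger(X/\mathcal W)\to\mathrm{Isoc}^\dagger(S/\mathcal W)$ satisfying (3.3.1)(ii). If $\mathcal T'$ is also proper over $\mathcal W'$, then in $\mathrm{Isoc}^\dagger(S'/\mathcal W')$*
$$\varphi^*R^if_{\mathrm{rig}*}(X/\mathcal T;E)\simeq R^if'_{\mathrm{rig}*}(X'/\mathcal T';\varphi'^*E).$$

*(b) Let $\hat E$ be the convergent isocrystal underlying $E$, and let $j_T:(S,S)\to(S,T)$ be the inclusion. If $S'=T'$, then in $\mathrm{Isoc}(S'/\mathcal W')$*
$$\varphi^*j_T^*R^i\bar f_{\mathrm{rig}*}((X,Y)/\mathcal T;E)\simeq R^if'_{\mathrm{conv}*}(X'/\mathcal T';\varphi'^*\hat E).$$
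*In particular $j_T^*R^i\bar f_{\mathrm{rig}*}((X,Y)/\mathcal T;E)\simeq R^if_{\mathrm{conv}*}(X/\mathcal T;\hat E)$.*

*(c) If $S=T$ and $S'=T'$, then $R^if_{\mathrm{conv}*}$ is a functor $\mathrm{Isoc}(X/\mathcal W)\to\mathrm{Isoc}(S/\mathcal W)$ which commutes with base change by $\varphi$.*

*Proof.* In (a), $T$ and $Y$ are proper over $\mathcal W$, and under the extra hypothesis $T'$ and $Y'$ are proper over $\mathcal W'$. The categories and functors are then by definition those of the theorem. In (b), we have $X'=Y'$ and the morphism of pairs factors through $j_T$, so the formula is (3.3.1)(ii). For the particular case, take $S'=T'=S$, $\mathcal W'=\mathcal W$ and $\mathcal T'=\mathcal T\setminus(T\setminus S)$. Assertion (c) is the theorem with $X=Y$ and $X'=Y'$. $\square$

*Remarks (3.3.3).*

(i) Theorem (3.3.1) contains [Et, (3.4.4.1)], and the corollary contains [Et, (3.4.4.2) and (3.4.4.3)]. In [Et] one assumes either that $\rho$ is proper or that $\bar f'$ has a lifting $\mathcal Y'$ over $\mathcal T'$. Neither assumption is used in (3.3.1). When $\mathcal Y'$ is given, it defines the same isocrystal $M(\mathcal T'/\mathcal W')$, because by (3.1.1) the modules $H(\mathcal P)$ and the maps $c_u$ do not depend on the frames used to compute them.

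(ii) The connection attached to $\varepsilon$ is the Gauss–Manin connection, although the proof does not use this. Indeed, $c_{p_1}$ and $c_{p_2}$ are horizontal for the Gauss–Manin connections, by functoriality. So $\varepsilon$ is horizontal, and it is the identity on the diagonal. Differentiating $\varepsilon(p_2^*m)$ along the second factor, for a local section $m$, and restricting to the diagonal shows that the two connections agree on $m$.
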